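\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\HCW}{H^{\mathrm{CW}}}
\newcommand{\dto}{\xrightarrow{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmax}{arg\,max}

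\title[Tensor Potts Models on Expanders]{Universality of Phase Transitions and Limit Theorems for Tensor Potts Models on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the phase diagram, and the limiting distributions of the magnetization and of the maximum likelihood (ML) estimates, for the $p$-tensor $q$-color Potts model on every sufficiently strong expander hypergraph. The hypergraph may be deterministic, may have bounded degree, and need not be locally tree-like. The main result is a local limit theorem. It expresses the law of the magnetization, up to a factor $1+o(1)$, through an effective free energy that is close to the Curie--Weiss one together with any prescribed number of derivatives. For $(p,q)\neq(4,2)$, it follows that the whole Curie--Weiss picture survives on any bounded parameter window. There is a curve of phase coexistence, and it ends in a single special point with quartic fluctuations of order $N^{-1/4}$ and an $N^{-3/4}$ rate of estimation. On hypergraphs of bounded degree the two parameters can also be estimated jointly, and we find the limit law of the joint ML estimate in all three regimes.
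\end{abstract}

\maketitle

\section{Introduction}
The Potts model \cite{Wu} gives one of $q$ colors to each site of a network and rewards neighbors for agreeing. Its tensor version rewards agreement within groups of $p$ sites, and serves as a model of peer effects and other higher-order dependence. Usually only one configuration is observed. Inference then rests on the fluctuations of a few global statistics, and these change their nature at phase transitions.

The fluctuations are well understood in the Curie--Weiss case, where all groups interact equally. See \cite{EN,CG,EW,GRW} for $p=2$ and \cite{MSB} for the $p$-spin Ising model. For general $p$ and $q$, Bhowal and Mukherjee \cite{BM} found Gaussian limits at \emph{regular} points, mixtures along a curve of \emph{critical} points, and non-Gaussian limits with superefficient estimation at the \emph{special} point where this curve ends. They point to general interaction tensors as the difficult case. Their analysis starts from exchangeability and Stirling's formula, so it leaves open whether these phenomena belong to the complete hypergraph alone.

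Away from the complete graph, most limit theorems concern the Ising model $p=q=2$. Deb and Mukherjee \cite{DM} proved Curie--Weiss limits on regular graphs with a spectral gap and degree $d\gg\sqrt N$, with an extra logarithm at criticality. They also showed that the Curie--Weiss centering can fail when $d\asymp\sqrt N$. Random graphs of diverging degree are treated in \cite{KLS,MBCB}, and Prodromidis and Sly \cite{PS} obtained the critical law on sparse random graphs. For $p=2$ and $q\ge3$, the free energy and the local limits are known on regular tree-like graphs \cite{BBC,BDS,DZ}, and finite-size scaling is known on random regular graphs when $q$ is large \cite{HJP}. Consistency of joint pseudolikelihood estimation is studied in \cite{GM,MMK,MSW}. None of these works gives the fluctuations at the endpoint of a first-order line with $q\ge3$, or limit distributions for $p\ge3$ on a sparse hypergraph.

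In this paper we obtain such results under one deterministic condition on the interaction tensor. The main obstacle is that interactions of order $p\ge3$ cannot be decoupled by a Gaussian integral. Moreover, the special point generally lies at a nonzero field, where no symmetry locates it. We use neither Gaussian decoupling nor correlation inequalities.

\subsection{Model Description}
Fix $p,q\ge2$ and let $J$ be a symmetric tensor indexed by $[N]^p$. For $z=(\beta,h)$, the tensor Potts model on $[q]^N$ is
\begin{equation}\label{model}
\P_z(x)=\frac{e^{\beta U(x)+hN\bar x_1}}{Z_N(z)},\qquad U(x)=\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\one\{x_{i_1}=\dots=x_{i_p}\}.
\end{equation}
Here $\bar x_r=N^{-1}\#\{i:x_i=r\}$, and $\bar x=(\bar x_1,\dots,\bar x_q)$ is the magnetization vector. The Curie--Weiss model has $J\equiv N^{1-p}$ and $U=N\|\bar x\|_p^p$. Put $\Delta=J-N^{1-p}$, and regard tensors as multilinear forms.

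\begin{defn}\label{expander}
The tensor $J$ is a \emph{$(D,\lambda)$-expander} if $\max_i\sum_{i_2,\dots,i_p}|J_{ii_2\dots i_p}|\le D$ and
\[
\lambda(J):=\sup\big\{\Delta(u,v,w^3,\dots,w^p):\ \|u\|_2,\|v\|_2\le1,\ \|w^l\|_\infty\le1\big\}\le\lambda .
\]
\end{defn}

We will need $\lambda$ to be below a constant that does not depend on $N$. Here are some examples, the last three of which are verified in Appendix \ref{app:ex}.
\begin{enumerate}
\item[(a)] \emph{Regular graphs.} Let $Q$ be the adjacency matrix of a $d$-regular graph, divided by $d$. For $p=2$ and $J=Q$, the number $\lambda(Q)$ is the second largest absolute eigenvalue. It is below $2/\sqrt d$ for non-bipartite Ramanujan graphs \cite{LPS}.
\item[(b)] \emph{Peer groups.} Let any $p$ sites with a common neighbor interact, so that $J_{i_1\dots i_p}=\sum_cQ_{ci_1}\cdots Q_{ci_p}$. Then $D=1$ and $\lambda(J)\le p\lambda(Q)$. This hypergraph has bounded degree and many short cycles.
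\item[(c)] \emph{Random regular hypergraphs.} In the permutation model of fixed degree $pd$, we have $D=1$ and $\lambda(J)=O(d^{-1/6})$ with high probability.
\item[(d)] \emph{Erd\H os--R\'enyi hypergraphs} of mean degree $\gg\log N$ have $D\le2$ and $\lambda(J)\to0$ with high probability.
\end{enumerate}

\subsection{Maximum Likelihood Estimation}
Let $X\sim\P_z$. We write $\hat z_N$ for the joint ML estimate of $(\beta,h)$. We write $\hat\beta_N$ and $\hat h_N$ for the marginal ML estimates, each computed with the other parameter known. Our results can be summarized as follows.
\begin{itemize}
\item The law of $\bar X$ is governed by an effective free energy $H_N$. For $(p,q)\ne(4,2)$, its phase diagram is a small deformation of the Curie--Weiss diagram.
\item At regular points the magnetization and the estimates are asymptotically normal. At critical points the magnetization is a Gaussian mixture, and the estimates converge to Gaussian vectors projected onto cones.
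\item At the special point the magnetization has a quartic limit on the scale $N^{-1/4}$, and $\hat h_N$ converges at rate $N^{-3/4}$.
\item For nonnegative tensors of bounded degree, $\hat z_N$ is $\sqrt N$-consistent in all three regimes. At the special point it has rate $N^{-1/2}$ along the critical curve and $N^{-3/4}$ across it. This has no Curie--Weiss counterpart, since there the information matrix is singular at every regular point.
\end{itemize}
The results have two limitations. The parameters range over an arbitrary but bounded window, on which the threshold for $\lambda$ depends. Also, we need $\lambda$ to be small, whereas \cite{DM} allows any spectral gap in the dense Ising case.

Sections \ref{sec:mag} and \ref{sec:ml} state the results on the magnetization and on the estimates. Section \ref{sec:ci} discusses confidence sets, and Section \ref{sec:sketch} outlines the method. The proofs are in the appendices.

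\section{Asymptotics of the Magnetization Vector}\label{sec:mag}
Let $\cP_q$ be the set of probability vectors on $[q]$, and let $\cP_{q,\varepsilon}=\{u\in\cP_q:\min_ru_r\ge\varepsilon\}$. Derivatives and determinants in $u$ refer to the coordinates $u_1,\dots,u_{q-1}$. The Curie--Weiss (negative) free energy is
\[
\HCW(\beta,u)=\beta\|u\|_p^p-\sum_ru_r\log u_r .
\]
For general $J$, let $R(x)=U(x)-N\|\bar x\|_p^p$ be the residual interaction, and define
\[
\Lambda_N(\beta,\theta)=\frac1N\log\sum_xe^{\beta R(x)+N\theta\cdot\bar x},\qquad
I_N(\beta,u)=\sup_{\theta\in\R^q}\{\theta\cdot u-\Lambda_N(\beta,\theta)\}.
\]
The \emph{effective free energy} is
\[
H_N(\beta,u)=\beta\|u\|_p^p-I_N(\beta,u).
\]
It is symmetric in the colors, and it equals $\HCW$ when $R=0$. For any function $G(\beta,u)$ and $z=(\beta,h)$, we write $G(z,u)=G(\beta,u)+hu_1$.

\begin{thm}[Local limit theorem]\label{main}
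Fix $p,q\ge2$, $k\ge3$, $B,D\ge1$ and $\varepsilon\in(0,1/q)$, and let $\cD=[-B,B]\times\cP_{q,\varepsilon}$. There are $\lambda_0>0$ and $C<\infty$ such that the following hold for every $N$ and every $(D,\lambda)$-expander with $\lambda\le\lambda_0$.
\begin{enumerate}
\item[(i)] $\|H_N-\HCW\|_{C^k(\cD)}\le C\sqrt\lambda$.
\item[(ii)] Let $A_N=(\det\nabla_u^2I_N)^{1/2}$. For $(\beta,u)\in\cD$ with $Nu\in\mathbb Z^q$, and for $h\in\R$,
\[
Z_N(z)\,\P_z(\bar X=u)=(1+o(1))\,(2\pi N)^{-\frac{q-1}2}A_N(\beta,u)\,e^{NH_N(z,u)} .
\]
The term $o(1)$ tends to zero as $N\to\infty$, uniformly in $J$, $z$ and $u$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proved in Appendix \ref{app:main}. It takes the place of Stirling's formula. To describe its consequences, we extend the classification of \cite{BM}.

\begin{defn}
Let $G$ be a $C^2$ function on $\cD$. A maximizer of $G(z,\cdot)$ is \emph{nondegenerate} if $\nabla^2_uG$ is negative definite there. The point $z$ is
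\begin{enumerate}
\item \emph{regular} for $G$ if there is one global maximizer and it is nondegenerate,
\item \emph{critical} if there are several global maximizers, all nondegenerate,
\item \emph{special} if there is one global maximizer and it is degenerate.
\end{enumerate}
\end{defn}

Except in Theorem \ref{sextic}, we assume from now on that $(p,q)\ne(4,2)$. Put
\[
\mathbf x(y)=\Big(y,\frac{1-y}{q-1},\dots,\frac{1-y}{q-1}\Big),\qquad \cW=\Big\{v\in\R^q:v_1=0,\ \sum_rv_r=0\Big\},
\]
and, given $G$, let $f(\beta,y)=G(\beta,\mathbf x(y))$. By \cite[Section 4 and Appendix F]{BM}, the function $G=\HCW$ has the following properties on $\{\beta>0,h\ge0\}$.
\begin{enumerate}
\item[(P1)] Every point is regular, critical or special.
\item[(P2)] There is exactly one special point $z^*=(\beta^*,h^*)$, with maximizer $\mathbf x(y^*)$. There $f_{yy}=f_{yyy}=0$ and $f_{yyyy}<0$, and the Hessian is negative definite on $\cW$. If $q=2$ and $p\le3$, then $h^*=0$ and $y^*=1/2$. Otherwise $h^*>0$ and $y^*>1/q$.
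\item[(P3)] The critical points form the graph of a continuous function $h_c(\beta)$, $\beta>\beta^*$. It decreases strictly from $h^*$ until it reaches $0$ at some $\beta_c\ge\beta^*$, and vanishes afterwards. Where $h_c>0$ there are two maximizers, both of the form $\mathbf x(y)$ with $y>1/q$. For $\beta>\beta_c$ the maximizers are the $q$ permutations of one such vector. If $h^*>0$, the maximizers at $(\beta_c,0)$ are $q$ such permutations and the uniform vector.
\end{enumerate}

Fix any $B\ge1$ exceeding the Curie--Weiss values of $\beta_c$ and $h^*$, and let $\Theta=(0,B)\times[0,B)$. Maximizers of $\HCW(z,\cdot)$ are interior points, because the entropy has infinite slope at the boundary. We can therefore fix $\varepsilon$ so that they lie in the interior of $\cP_{q,2\varepsilon}$ for all $z\in[-B,B]^2$.

\begin{thm}[Phase diagram]\label{phase}
There is $\eta>0$ such that (P1)--(P3) hold on $\Theta$ for every color-symmetric $G$ with $\|G-\HCW\|_{C^8(\cD)}\le\eta$. In particular, they hold for $H_N$ whenever $J$ is a $(D,\lambda_0)$-expander and $\lambda_0=\lambda_0(p,q,B,D)$ is small enough. The special point of $H_N$ is within $C\sqrt{\lambda(J)}$ of the Curie--Weiss one.
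\end{thm}

For the limit theorems, we take a sequence of $(D,\lambda_0)$-expanders $J_N$, with $\lambda_0$ small, such that
\begin{equation}\label{conv}
H_N\to H\quad\text{in }C^8(\cD).
\end{equation}
This serves only to name the limiting constants. By Theorem \ref{main} with $k=9$, every subsequence has a further subsequence satisfying \eqref{conv}. If $\lambda(J_N)\to0$, then \eqref{conv} holds with $H=\HCW$. It also implies that $A_N$ converges to a positive function $A$.

Let $z\in\Theta$ be regular or critical for $H$, with maximizers $m_1,\dots,m_K$. Fix small disjoint balls $\cB_l$ around them. For $z'$ near $z$ and $N$ large, $H_N(z',\cdot)$ has a unique maximizer $m_{N,l}(z')$ in $\cB_l$. Call its value $\Phi_{N,l}(z')$, and define $\Phi_l$ in the same way from $H$. Put
\[
\Sigma_l=\big(-\nabla_u^2H(z,m_l)\big)^{-1},\qquad \tau_l=A(\beta,m_l)\sqrt{\det\Sigma_l}.
\]
A sequence $z_N\to z$ is \emph{balanced} if $\Phi_{N,1}(z_N)=\dots=\Phi_{N,K}(z_N)$. This is automatic at regular points. At a critical point, we obtain such a sequence by taking $z_N$ on the critical curve of $H_N$, and at its corner if $z=(\beta_c,0)$.

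\begin{thm}[Regular and critical points]\label{gauss}
For every sequence $z_N\to z$ in $\R^2$,
\begin{equation}\label{laplace}
Z_N(z_N)\,\P_{z_N}(\bar X\in\cB_l)=(\tau_l+o(1))\,e^{N\Phi_{N,l}(z_N)},
\end{equation}
and $\P_{z_N}(\bar X\notin\bigcup_l\cB_l)\le e^{-cN}$ for some $c>0$ and all large $N$. Conditionally on $\bar X\in\cB_l$,
\[
\sqrt N\big(\bar X-m_{N,l}(z_N)\big)\dto\cN(0,\Sigma_l).
\]
In particular, along a balanced sequence the law of $\bar X$ converges to $\sum_l\tau_l\delta_{m_l}/\sum_l\tau_l$.
\end{thm}

The centering and the critical curve have to be those of $H_N$. The examples in \cite{DM} and \cite{DZ} show that their limiting values are not accurate enough.

We turn to the special point. Let $f_N$ and $f$ be the restrictions of $H_N$ and $H$ to the line $\mathbf x(y)$. Let $z_N^*=(\beta_N^*,h_N^*)$ be the special point of $H_N$, with maximizer $\mathbf x(y_N^*)$. Define
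\[
\kappa_N=\partial_\beta\partial_yf_N(\beta_N^*,y_N^*),\qquad \gamma_2=\tfrac12f_{\beta yy}(\beta^*,y^*)>0,\qquad\gamma_4=-\tfrac1{24}f_{yyyy}(\beta^*,y^*)>0 .
\]
The critical window is parametrized by the linear map
\[
\delta_N(a,b)=aN^{-1/2}(1,-\kappa_N)+bN^{-3/4}(0,1).
\]

\begin{thm}[The special point]\label{quartic}
Let $a,b\in\R$ and $X\sim\P_{z_N^*+\delta_N(a,b)}$. Then
\[
\Big(N^{1/4}(\bar X_1-y_N^*),\ \sqrt N\big(\bar X-\mathbf x(\bar X_1)\big)\Big)\dto(T_{a,b},V).
\]
Here $T_{a,b}$ has density proportional to $\exp(-\gamma_4t^4+a\gamma_2t^2+bt)$. The vector $V$ is an independent centered Gaussian on $\cW$, whose precision form is the restriction of $-\nabla_u^2H(z^*,\mathbf x(y^*))$ to $\cW$.
\end{thm}

For $(p,q)=(4,2)$, the Curie--Weiss special point $(2/3,0)$ has a sextic limit \cite{BM}. This degeneracy is not stable under perturbation of the free energy, so the result takes a conditional form.

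\begin{thm}\label{sextic}
Let $(p,q)=(4,2)$ and assume \eqref{conv}, with $\lambda_0$ small. There is a unique $\beta_N^*$ near $2/3$ with $\partial_y^2f_N(\beta_N^*,\frac12)=0$. Suppose that $\frac1{24}N^{1/3}\partial_y^4f_N(\beta_N^*,\frac12)\to\mu\in\R$. Then at $(\beta_N^*,bN^{-5/6})$, the variable $N^{1/6}(\bar X_1-\frac12)$ converges to the law with density proportional to $\exp(-\gamma_6t^6+\mu t^4+bt)$, where $\gamma_6=-\frac1{720}\lim\partial_y^6f_N(\beta_N^*,\frac12)>0$.
\end{thm}

Theorems \ref{phase}--\ref{sextic} are proved in Appendix \ref{app:mag}.

\section{Asymptotics of the Maximum Likelihood Estimates}\label{sec:ml}
The Curie--Weiss free energy is linear in $\beta$. On a sparse hypergraph the effective free energy is strictly convex in $\beta$, and this makes joint estimation possible. Put
\[
\sigma^2(\beta,u)=\partial_\beta^2H(\beta,u),\qquad P_{ij}=\sum_{i_3,\dots,i_p}J_{iji_3\dots i_p}.
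\]

\begin{ppn}\label{sigma}
We always have $\sigma^2\ge0$. If $J_N\ge0$, then on $\cD$,
\[
\sigma^2\ge c\,\Big(\liminf_N\frac1N\sum_{i\ne j}P_{ij}^2\Big)^2
\]
for a constant $c>0$. In particular $\sigma^2>0$ if, in addition, each site interacts with a bounded number of others.
\end{ppn}

In the setting of Theorem \ref{gauss}, the information matrix of phase $l$ is
\[
\cI_l=\nabla^2\Phi_l(z)=\begin{pmatrix}\sigma^2(\beta,m_l)&0\\0&0\end{pmatrix}+\Gamma_l^\top\Sigma_l\Gamma_l,\qquad\Gamma_l=\nabla_u\nabla_zH(z,m_l).
\]
The second column of $\Gamma_l$ is the first coordinate vector. Hence $\cI_l$ is always positive on the $h$-axis, and it is positive definite when $\sigma^2>0$. The perturbations that favor phase $l$ form the cone
\[
\cC_l=\{w\in\R^2:\ w\cdot\nabla\Phi_j(z)\le w\cdot\nabla\Phi_l(z)\text{ for all }j\}.
\]
Let $W$ be $\R^2$ or one of the two coordinate axes. When the true parameter is $z_N$, let $\hat z_{N,W}$ maximize the likelihood over $z_N+W$. The three choices of $W$ give $\hat z_N$, $\hat\beta_N$ and $\hat h_N$.

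\begin{thm}[ML estimates at regular and critical points]\label{mlgauss}
Let $z_N\to z$ be balanced, let $X\sim\P_{z_N}$, and suppose that $\cI_l$ is positive definite on $W$. Conditionally on $\bar X\in\cB_l$,
\[
\sqrt N(\hat z_{N,W}-z_N)\dto\argmax_{w\in W\cap\cC_l}\Big\{w\cdot\xi-\tfrac12w^\top\cI_lw\Big\},\qquad\xi\sim\cN(0,\cI_l).
\]
\end{thm}

At a regular point $\cC_1=\R^2$, so $\sqrt N(\hat z_N-z_N)\dto\cN(0,\cI_1^{-1})$ whenever $\sigma^2>0$. At a critical point the unconditional limit is the mixture of these laws with weights proportional to $\tau_l$. When $W$ is an axis, this gives mixtures of half-normal laws and an atom at zero of the kind found in \cite{BM}.

At the special point, let $T=T_{0,0}$, let $Y$ be an independent standard normal variable, and let $\sigma^2=\sigma^2(\beta^*,\mathbf x(y^*))$. Define
\[
\Psi(a,b)=\tfrac12\sigma^2a^2+\log\E e^{a\gamma_2T^2+bT}.
\]

\begin{thm}[ML estimates at the special point]\label{mlspecial}
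Let $X\sim\P_{z_N^*}$, and let $\hat b$ solve $\partial_b\Psi(0,\hat b)=T$.
\begin{enumerate}
\item[(i)] $N^{3/4}(\hat h_N-h_N^*)\dto\hat b$.
\item[(ii)] If $h^*>0$, then $\kappa=\lim\kappa_N>0$ and $N^{3/4}(\hat\beta_N-\beta_N^*)\dto\hat b/\kappa$. If $h^*=0$, then $\sqrt N(\hat\beta_N-\beta_N^*)\dto\hat a$, where $\partial_a\Psi(\hat a,0)=\gamma_2T^2+\sigma Y$.
\item[(iii)] If $\sigma>0$, then $\delta_N^{-1}(\hat z_N-z_N^*)\dto(\nabla\Psi)^{-1}(\gamma_2T^2+\sigma Y,\,T)$.
\end{enumerate}
\end{thm}

The results of this section are proved in Appendix \ref{app:ml}.

\section{Confidence Sets for the Model Parameters}\label{sec:ci}
Suppose that $\sigma^2>0$, and let $\Phi_N(z)=\max_uH_N(z,u)$. Consider the ellipse
\[
\big\{z:\ N(\hat z_N-z)^\top\nabla^2\Phi_N(\hat z_N)(\hat z_N-z)\le\chi^2_{2,1-\alpha}\big\},
\]
taken to be empty if the Hessian does not exist. At a regular point, $\nabla^2\Phi_N(\hat z_N)\to\cI_1$ in probability. By Theorem \ref{mlgauss}, the ellipse has asymptotic coverage $1-\alpha$ and area of order $1/N$. As in \cite{BM}, one can add the closure of the critical curve of $H_N$. This costs no area and covers every critical and special point of $H_N$. Unlike the intervals of \cite{BM}, this set does not require either parameter to be known.

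\section{Sketch of Proof}\label{prs}\label{sec:sketch}
The heart of the paper is a bound on the derivatives of $\Lambda_N$ that is uniform in $N$. Under Dobrushin's condition such bounds are classical \cite{Gr}. That condition fails here, because $R$ is small only through cancellations and the absolute row sums of $\Delta$ are of order one.

We split the sites into a bounded number of blocks, each of which satisfies Dobrushin's condition given the rest, and resample the blocks in turn. Two estimates then compete. The first uses the cancellations, and shows that $n$ sweeps compute $\nabla\Lambda_N$ up to an error $(C\lambda)^n$. The second ignores them, and shows that the result of $n$ sweeps is analytic in the parameters within distance $C^{-n}$ of the real axis, with $C$ independent of $\lambda$. As in Bernstein's inverse approximation theorem, the two together give a number of bounded derivatives that grows as $\lambda$ decreases. Fourier inversion then yields Theorem \ref{main}. The remaining results follow from Laplace's method and the stability of a cusp singularity.

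Spectral conditions of this type were developed to prove rapid mixing; see \cite{BB} for pair interactions and \cite{AJKPV} for higher orders. Closest to our argument is the work of Montanari and Ren \cite{MR}. They approximate the Ising free energy under a spectral condition, also at fixed magnetization, by running a dynamics for a bounded time. Their proof uses a Gaussian representation and concerns the leading exponential order. We also use a partition argument of Lov\'asz \cite{Lo} and a rejection sampler in the spirit of perfect simulation \cite{FFG}. The passage from a central to a local limit theorem follows the classical pattern of \cite{DT}.

\appendix

\section{Proof of Theorem \ref{main}}\label{app:main}
Constants $C,c>0$ never depend on $N$, $J$ or $\lambda\le1$. Let $S=N\bar x$. For $\zeta=(\beta,\theta)$, let $\nu=\nu_\zeta$ be the probability measure proportional to $e^{\beta R+\theta\cdot S}$. Put $\Lambda^0(\theta)=\log\sum_re^{\theta_r}$, $\pi_\theta(r)=e^{\theta_r-\Lambda^0(\theta)}$ and $\cQ=[-B,B]^{q+1}$.

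\begin{ppn}\label{smooth}
For every $k$ and $B\ge1$ there is $\lambda_0>0$ such that $\|\Lambda_N-\Lambda^0\|_{C^k(\cQ)}\le C\sqrt\lambda$ whenever $\lambda\le\lambda_0$.
\end{ppn}

Write $x^{i\to a}$ for $x$ with the color of $i$ changed to $a$, and $\nabla_i^ag(x)=g(x^{i\to a})-g(x)$. For $I\subseteq[N]$ let
\[
L_I(g)=\max_x\Big(\sum_{i\in I}\sum_a\nabla_i^ag(x)^2\Big)^{1/2},\qquad L=L_{[N]}.
\]
The operators $\sE_I$, $\Var_I$ and $\Cov_I$ refer to $\nu$ conditioned on the colors outside $I$. We will use the standard interpolation inequality, valid on a cube or a product of simplices:
\begin{equation}\label{interp}
\|g\|_{C^j}\le C_j\|g\|_{C^0}^{1/2}\|g\|_{C^{2j}}^{1/2}.
\end{equation}

\subsection{The residual interaction}
\begin{lem}\label{hess}
We have $|R|\le\lambda N$. For all $x,a,b$, the matrix $M_{ij}=\one_{i\ne j}\nabla_i^a\nabla_j^bR(x)$ has operator norm at most $C\lambda$.
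\end{lem}
\begin{proof}
Let $y_r\in\{0,1\}^N$ be the indicator vector of color $r$. Then $R=\sum_r\Delta(y_r,\dots,y_r)$, so $|R|\le\lambda\sum_r\|y_r\|_2^2=\lambda N$.

By multilinearity, $M$ is the off-diagonal part of a sum of at most $q3^p$ matrices, each of the following form up to multiplication on both sides by diagonal matrices with entries in $[-1,1]$:
\[
M'_{ij}=\Delta(\underbrace{\mathbf e_i,\dots,\mathbf e_i}_{s},\underbrace{\mathbf e_j,\dots,\mathbf e_j}_{t},y_r,\dots,y_r),\qquad s,t\ge1 .
\]
Take independent vectors of uniform signs $\chi^2,\dots,\chi^s,\psi^2,\dots,\psi^t$. With products taken coordinatewise,
\[
u^\top M'v=\E\,\Delta(u\chi^2\cdots\chi^s,\chi^2,\dots,\chi^s,\ v\psi^2\cdots\psi^t,\psi^2,\dots,\psi^t,\ y_r,\dots,y_r).
\]
Since $\Delta$ is symmetric, $\|M'\|\le\lambda$. Deleting the diagonal at most doubles the norm.
\end{proof}

\subsection{Blocks and a rejection sampler}
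For a tuple $e\in[N]^p$, put
\[
\omega_e=2(B+1)|\Delta_e|,\qquad \varphi_e(x)=\frac12-\frac{\beta\operatorname{sgn}\Delta_e}{2(B+1)}\one\{x\text{ is constant on }e\}.
\]
For $|\beta|\le B+1$ we have $\varphi_e\in[0,1]$, and
\begin{equation}\label{prodform}
\nu(x)\propto\prod_i\pi_\theta(x_i)\prod_ee^{-\omega_e\varphi_e(x)},\qquad\sum_{e\ni i}\omega_e\le\Omega:=2(B+1)p(D+1).
\end{equation}
In particular $|\beta\nabla_i^aR|\le\Omega$.

For $i\ne j$ let $w_{ij}=\sum_{e\ni i,j}\omega_e$, so that $\sum_{j\ne i}w_{ij}\le p\Omega$. Put $m=\lceil2p\Omega e^\Omega\rceil$. Choose a partition $[N]=V_1\cup\dots\cup V_m$ that minimizes the total weight $w_{ij}$ inside blocks. Moving one site cannot reduce this weight. Hence, for each block $V$ and each $i\in V$,
\begin{equation}\label{block}
\sum_{j\in V\setminus\{i\}}w_{ij}\le p\Omega/m\le e^{-\Omega}/2 .
\end{equation}

The color of $i\in V$, given the other colors, can be sampled by independent trials. In each trial, propose $a\sim\pi_\theta$, and draw a Poisson$(\omega_e)$ number of copies of each $e\ni i$. Call these copies \emph{tests}. A test $e$ passes independently with probability $1-\varphi_e(x^{i\to a})$, and the trial succeeds if all its tests pass. Given $a$, this has probability $\exp(-\sum_{e\ni i}\omega_e\varphi_e(x^{i\to a}))$. By \eqref{prodform}, the color proposed in the first successful trial has the required law.

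We run the trials up to the first one without tests, which certainly succeeds. Let $\cE$ record the tests of each of these trials. The law of $\cE$ depends on neither $x$ nor $\zeta$. Let $\xi$ be the total number of tests. Let $\xi'$ be the number of pairs consisting of a test and a site of $V\setminus\{i\}$ occurring in it. The number of trials is geometric with mean at most $e^\Omega$, and it is at most $\xi+1$. By Wald's identity and \eqref{block},
\begin{equation}\label{tests}
\E\xi'\le\tfrac12,\qquad\xi'\le p\xi,\qquad\E e^{c\xi}\le C .
\end{equation}

\begin{lem}\label{poincare}
For each block $V$ and each function $g$, we have $\Var_Vg\le L_V(g)^2$.
\end{lem}
\begin{proof}
Fix the colors outside $V$. Changing $x_j$ affects the sampler at $i$ only if $j$ occurs in a test. The probabilities $c_{ij}$ of these events satisfy $\sum_{j\in V\setminus\{i\}}c_{ij}\le\frac12$. Let $\osc_jg$ be the largest change of $g$ caused by changing $x_j$. Then $\osc_i\sE_ig=0$, and $\osc_j\sE_ig\le\osc_jg+c_{ij}\osc_ig$ for $j\ne i$. So the self-adjoint operator $|V|^{-1}\sum_{i\in V}\sE_i$ contracts $\sum_{j\in V}\osc_j$ by the factor $1-1/(2|V|)$. Applying this to its nonconstant eigenfunctions shows that its spectral gap is at least $1/(2|V|)$. Hence $\Var_Vg\le2\sum_{i\in V}\sE_V\Var_ig\le L_V(g)^2$.
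\end{proof}

\subsection{Contraction of a sweep}
Let $\sP=\sE_{V_m}\cdots\sE_{V_1}$. This operator preserves $\nu$.

\begin{lem}\label{contract}
There is a constant $C_1$ such that, for $\zeta\in\cQ$ and all $g$,
\[
L(\sP g)\le C_1\lambda L(g),\qquad\max_x|\sP^ng(x)-\nu(g)|\le2\sqrt N(C_1\lambda)^nL(g).
\]
If $C_1\lambda\le\frac12$, then also $\Var_\nu g\le CL(g)^2$.
\end{lem}
\begin{proof}
Let $V$ be a block and let $I$ be disjoint from $V$. For $j\in I$ put
\[
\rho_{ja}=e^{\beta\nabla_j^aR}\big/\sE_Ve^{\beta\nabla_j^aR}\le e^{2\Omega}.
\]
Changing $x_j$ to $a$ multiplies the conditional law on $V$ by $\rho_{ja}$. Therefore
\[
\nabla_j^a\sE_Vg=\sE_V[\rho_{ja}\nabla_j^ag]+\Cov_V(\rho_{ja},g).
\]
By Jensen's inequality, the first term has $\ell^2$ norm over $(j,a)$ at most $e^{2\Omega}L_I(g)$.

For the second term, note that for $i\in V$,
\[
\nabla_i^b\rho_{ja}=\rho_{ja}(e^{\beta M_{ij}}-1),\qquad M_{ij}=\one_{i\neq j}\nabla_i^b\nabla_j^aR .
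\]
We have $|e^{\beta M_{ij}}-1-\beta M_{ij}|\le CM_{ij}^2$. All row and column sums of $(M_{ij}^2)$ are at most $\|M\|^2$. By Lemma \ref{hess} and Schur's test, the matrix $(e^{\beta M_{ij}}-1)$ has norm at most $C\lambda$. Thus $L_V(\sum t_{ja}\rho_{ja})\le C\lambda$ for every unit vector $(t_{ja})$. Cauchy--Schwarz and Lemma \ref{poincare} give
\[
\sum_{j,a}t_{ja}\Cov_V(\rho_{ja},g)\le C\lambda L_V(g).
\]
We have shown that
\begin{equation}\label{step}
L_I(\sE_Vg)\le CL_I(g)+C\lambda L_V(g),\qquad L_V(\sE_Vg)=0 .
\end{equation}
So each step of the sweep multiplies $L$ by at most a constant. The seminorm $L_{V_l}$ vanishes after step $l$. By \eqref{step}, it stays below $C\lambda L(g)$ during the remaining steps, of which there are fewer than $m$. This proves the first bound.

Given $x,x'$, let $X^t$ have independent coordinates, equal to $x'_j$ with probability $t$ and to $x_j$ otherwise. Then
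\[
\frac d{dt}\E g(X^t)=\E\sum_j\big(\nabla_j^{x_j'}g-\nabla_j^{x_j}g\big)(X^t)\le2\sqrt NL(g).
\]
Hence $\max g-\min g\le2\sqrt NL(g)$. Applying this to $\sP^ng$ gives the second bound.

Finally, each step $g'\mapsto\sE_Vg'$ lowers the second moment by $\nu(\Var_Vg')\le L(g')^2$. Summing over all steps of all sweeps gives the variance bound.
\end{proof}

\subsection{Analyticity of a sweep}
\begin{lem}\label{analytic}
Let $F$ be one of $R,S_1,\dots,S_q$. Fix $x$ and put $g_n(\zeta)=N^{-1}\sP^nF(x)$. There is a constant $K\ge1$ such that $\|g_n\|_{C^j(\cQ)}\le C_jK^{mnj}$ for all $n$ and $j$.
\end{lem}
\begin{proof}
For weights $t=(t_i)_{i\in[N]}\ge0$, define
\[
\|g\|_t=\inf\Big\{\sum_Ie^{\sum_{i\in I}t_i}\|g_I\|_\infty:\ g=\sum_Ig_I,\ g_I\text{ depends only on the colors in }I\Big\}.
\]
This norm dominates $\|g\|_\infty$. We write $\|g\|_s$ when all weights equal $s$.

Fix $\zeta_0\in\cQ$ and a small $s>0$, and let $\zeta$ be complex with $\|\zeta-\zeta_0\|_\infty\le s$. The sampler gives
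\[
\sE_ig=\sum_\cE\P(\cE)\,g^\cE,
\]
where $g^\cE$ is the average over the proposals and the outcomes of the tests. This finite average also makes sense for complex $\zeta$, and we use the formula to define $\sE_i$ in that case. The weights of each proposal, and of each test, sum to $1$, and their absolute values sum to at most $e^{Cs}$. Hence $\|g^\cE\|_\infty\le e^{Cs(1+\xi)}\|g\|_\infty$. By \eqref{tests}, the series converges uniformly and is holomorphic in $\zeta$.

Let $i$ lie in the block $V$. Take $t_j=Ks$ on $V$ and $t_j=s$ elsewhere. We claim that
\begin{equation}\label{nonexp}
\|\sE_ig\|_t\le\|g\|_t
\end{equation}
for a suitable constant $K$ and all $s\le s_0$. It suffices to treat one term $g_I$. If $i\notin I$, then $\sE_ig_I=g_I$. If $i\in I$, then $g_I^\cE$ does not depend on $x_i$, and it depends only on sites of $I$ and of the tests. The cost of this term is therefore multiplied by at most
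\[
e^{-Ks}\,\E\exp\big(Cs(1+\xi)+ps\xi+Ks\xi'\big)\le e^{-Ks}\big(1+(C_2+K/2)s+O_K(s^2)\big).
\]
Here we used \eqref{tests}, and $C_2\ge1$ does not depend on $K$. Taking $K=4C_2$, and then $s_0\le1$ small, proves \eqref{nonexp}.

Let $\mathsf Q_V$ be the product of the $\sE_i$, $i\in V$, in a fixed order. By \eqref{nonexp}, $\|\mathsf Q_V^{\ell}g\|_s\le\|g\|_{Ks}$ for every $\ell\ge1$. Replace each of the $mn$ factors $\sE_V$ of $\sP^n$ by $\mathsf Q_V^\ell$, and apply this bound with $s=s_0K^{-1},\dots,s_0K^{-mn}$ in turn. The resulting approximation to $g_n$ is holomorphic for $\|\zeta-\zeta_0\|_\infty<s_0K^{-mn}$. It is bounded there by $N^{-1}\|F\|_{s_0}\le C$, uniformly in $\ell$.

For real $\zeta$ we have $\mathsf Q_V^\ell\to\sE_V$ as $\ell\to\infty$, since $\mathsf Q_V$ is a strictly positive Markov kernel on $[q]^V$ that preserves the conditional law. By Montel's theorem, $g_n$ has a holomorphic extension with the same bound. Cauchy's estimates finish the proof.
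\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
The components of $\nabla\Lambda_N$ are the functions $\nu(F)/N$, with $F$ as in Lemma \ref{analytic}. Since $L(F)\le C\sqrt N$, Lemma \ref{contract} gives $|g_n-\nu(F)/N|\le C(C_1\lambda)^n$ on $\cQ$. By \eqref{interp} and Lemma \ref{analytic},
\[
\|g_{n+1}-g_n\|_{C^{2k}(\cQ)}\le C(C_1\lambda)^{n/2}K^{2km(n+1)} .
\]
Choose $\lambda_0$ so that $(C_1\lambda_0)^{1/2}K^{2km}\le\frac12$. Summing over $n$ shows that $\nabla\Lambda_N$ is bounded in $C^{2k}(\cQ)$. By Lemma \ref{hess},
\begin{equation}\label{C0}
|\Lambda_N(\beta,\theta)-\Lambda^0(\theta)|\le|\beta|\lambda\quad\text{for all }\beta,\theta .
\end{equation}
A second application of \eqref{interp} completes the proof.
\end{proof}

\subsection{Completion of the proof}
By \eqref{C0}, $|H_N-\HCW|\le B\lambda$ on $[-B,B]\times\cP_q$. Adding a constant to all coordinates of $\theta$ does not change $\theta\cdot u-\Lambda_N$, so we set $\theta_q=0$. For $u\in\cP_{q,\varepsilon}$ we then have $\Lambda^0(\theta)-\theta\cdot u\ge\varepsilon\|\theta\|_\infty$. Hence the supremum defining $I_N$ is attained at a point $\theta_N(\beta,u)$ with
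\[
\|\theta_N\|_\infty\le(\log q+2B)/\varepsilon .
\]
Apply Proposition \ref{smooth} on a box containing a neighborhood of all these points, with $2k+1$ derivatives. For small $\lambda$ it gives $\nabla_\theta^2\Lambda_N\succeq cI$ there. By the implicit function theorem, $\theta_N$ and $I_N$ are bounded in $C^{2k}(\cD)$. Part (i) now follows from \eqref{interp}. Differentiating the Legendre transform also gives
\begin{equation}\label{legendre}
\nabla_u^2I_N=(\nabla^2_\theta\Lambda_N)^{-1},\qquad\partial_\beta^2H_N=\frac1N\min_{t\in\R^q}\Var_\nu(R-t\cdot S),
\end{equation}
where the right sides are evaluated at $\theta_N$.

For every $\theta$ we have the identity
\begin{equation}\label{tilt}
Z_N(z)\P_z(\bar X=u)=\exp\big\{N(\beta\|u\|_p^p+hu_1+\Lambda_N(\beta,\theta)-\theta\cdot u)\big\}\,\nu_{\beta,\theta}(S=Nu).
\end{equation}
Take $\theta=\theta_N$, so that $S$ has mean $Nu$. Part (ii) then reduces to
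\begin{equation}\label{lclt}
\nu(S=Nu)=(1+o(1))(2\pi N)^{-\frac{q-1}2}(\det\nabla_\theta^2\Lambda_N)^{-1/2}.
\end{equation}
It is enough to prove this along an arbitrary sequence of tensors and parameters for which $\nabla^2_\theta\Lambda_N$ converges. The third derivatives of $\Lambda_N$ are bounded, so the moment generating function of $(S-Nu)/\sqrt N$ converges to that of a centered Gaussian with the limiting covariance. Fourier inversion and dominated convergence give \eqref{lclt}, once we show that
\begin{equation}\label{char}
|\nu(e^{\mathrm it\cdot S})|\le e^{-cN|t|^2}\qquad\text{for }t\in[-\pi,\pi]^{q-1}\times\{0\}.
\end{equation}

Given $x\sim\nu$, draw independent Poisson variables $n_e$ with means $\omega_e(1-\varphi_e(x))$. By \eqref{prodform}, the joint law of $(x,n)$ is proportional to
\[
\prod_i\pi_\theta(x_i)\prod_e\frac{[\omega_e(1-\varphi_e(x))]^{n_e}}{n_e!}.
\]
Call a site free if it lies in no tuple with $n_e>0$. Given $n$, the colors of the free sites are i.i.d.\ with law $\pi_\theta$, independently of the others. Hence
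\[
|\nu(e^{\mathrm it\cdot S})|\le\E\rho^{\#\{\text{free sites}\}},\qquad\rho=\Big|\sum_r\pi_\theta(r)e^{\mathrm it_r}\Big|\le1-c|t|^2 .
\]
Given $x$, each site is free with probability at least $e^{-\Omega}$, and each $n_e$ affects at most $p$ sites. Finner's inequality \cite{Fi} states that $\E\prod_iY_i\le\prod_i\|Y_i\|_p$ when the $Y_i\ge0$ are functions of independent variables, each of which affects at most $p$ of them. Applied conditionally on $x$, it bounds the last expectation by $(1-e^{-\Omega}(1-\rho^p))^{N/p}$. This proves \eqref{char} and Theorem \ref{main}. \qed

\section{Proofs of the Asymptotics of the Magnetization}\label{app:mag}
\subsection{Proof of Theorem \ref{phase}}
We describe the phase diagram of $G$ near each point $z_0\in\overline\Theta$, with $\eta$ depending on $z_0$. By compactness, finitely many neighborhoods suffice. The local descriptions fit together to give (P1)--(P3), since each vertical line contains at most one point that is not regular for $\HCW$. For $z$ near $z_0$ and $\eta$ small, all global maximizers of $G(z,\cdot)$ lie in small balls around those of $\HCW(z_0,\cdot)$.

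\emph{Regular $z_0$.} The function $G(z,\cdot)$ is uniformly concave in the ball, so $z$ is regular.

\emph{Critical $z_0$.} Each ball contains one local maximizer of $G(z,\cdot)$, which is nondegenerate. Its value $\Phi_l(z)$ has gradient close to $(\|m_l\|_p^p,m_{l,1})$, where $m_l$ is the center of the ball. If $m_l$ lies on the line $\mathbf x(y)$, then so does the local maximizer, by uniqueness and symmetry. Balls that are permutations of each other tie when $h=0$. When $h>0$, only the one on the line can contain a global maximizer, since swapping two coordinates shows that the first must be the largest. This settles the case $z_0=(\beta,0)$ with $\beta>\beta_c$.

In the other cases two balls lie on the line, with centers $\mathbf x(y_1)$ and $\mathbf x(y_2)$, where $1/q\le y_1<y_2$. The function $\|\mathbf x(y)\|_p^p$ is strictly increasing for $y\ge1/q$. So both partial derivatives of $\Phi_2-\Phi_1$ are positive, and its zero set is a strictly decreasing graph. For $h>0$ this graph is the critical set. On $h=0$, the critical points are those with $\Phi_2\ge\Phi_1$. This gives (P3) near $z_0$, including the corner at $\beta_c$.

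\emph{Special $z_0$.} Permutations of the last $q-1$ colors preserve $G$ and fix the line $\mathbf x(y)$. They fix no nonzero vector of $\cW$. So the derivatives of $G$ in the directions of $\cW$ vanish on the line. As $G$ is uniformly concave in those directions,
\begin{equation}\label{transverse}
G(\beta,\mathbf x(y)+v)\le f(\beta,y)-c|v|^2\qquad(v\in\cW)
\end{equation}
in the ball. It therefore suffices to maximize $f(\beta,y)+hy$, and a maximizer is degenerate exactly when $f_{yy}=0$.

For $\HCW$, the derivative $f_{\beta yy}$ is the second derivative of $\|\mathbf x(y)\|_p^p$, which is positive. Hence, for $G$, we have $f_{yyyy}<0<f_{\beta yy}$ throughout a small neighborhood. The Jacobian determinant of $(f_{yy},f_{yyy})$ in $(\beta,y)$ is close to $f_{\beta yy}f_{yyyy}\ne0$. So the equations $f_{yy}=f_{yyy}=0$ have a unique solution $(\beta^*,y^*)$ there. It lies within $C\|G-\HCW\|_{C^8}$ of the Curie--Weiss solution. Put $h^*=-f_y(\beta^*,y^*)$. A degenerate maximizer must satisfy both equations, so degeneracy occurs only at $z^*$.

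The function $f_{yy}$ is strictly concave in $y$ and strictly increasing in $\beta$. For $\beta\le\beta^*$, it follows that $f$ is strictly concave in $y$, so the maximizer is unique. For $\beta>\beta^*$, the set $\{y:f_{yy}>0\}$ is a nonempty interval, which shrinks to $y^*$ as $\beta\downarrow\beta^*$. Then $f$ has exactly one double tangent. Its slope $-h_c(\beta)$ gives the only $h$ with two maximizers, and $h_c(\beta)\to h^*$ as $\beta\downarrow\beta^*$.

If $q=2$ and $p\le3$, then $f$ is even about $1/2$, so $y^*=1/2$ and $h^*=h_c=0$. Otherwise $f_{\beta y}>0$ near $y^*$. Then both partial derivatives of $\Phi_2-\Phi_1$ are again positive, and $h_c$ is continuous and strictly decreasing. \qed

\subsection{Proof of Theorem \ref{gauss}}
By \eqref{tilt} and \eqref{C0}, for every $u\in\cP_q$,
\[
Z_N(z)\P_z(\bar X=u)\le e^{NH_N(z,u)}\le e^{N(\HCW(z,u)+B\lambda)} .
\]
There are only polynomially many values of $\bar X$. By the choice of $\varepsilon$, the values outside $\cP_{q,\varepsilon}$ have exponentially small probability when $\lambda_0$ is small. By \eqref{conv} and Theorem \ref{main}(ii), so do the values outside any fixed neighborhood of the maximizers of $H(z,\cdot)$.

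In $\cB_l$, write $u=m_{N,l}(z_N)+v/\sqrt N$. Then
\[
N\big[H_N(z_N,u)-\Phi_{N,l}(z_N)\big]\to-\tfrac12v^\top\Sigma_l^{-1}v
\]
locally uniformly in $v$, and the left side is at most $-c|v|^2$ throughout $\cB_l$. The admissible $v$ form a lattice of spacing $N^{-1/2}$. Insert Theorem \ref{main}(ii), multiply by any bounded continuous function of $v$, and sum. The Riemann sums converge by domination. This gives \eqref{laplace} and the conditional Gaussian limit. \qed

\subsection{Proofs of Theorems \ref{quartic} and \ref{sextic}}
Let $z_N=z_N^*+\delta_N(a,b)$. Uniqueness in the proof of Theorem \ref{phase} gives $(z_N^*,y_N^*)\to(z^*,y^*)$. At $y_N^*$, the first four derivatives of $y\mapsto H_N(z_N,\mathbf x(y))$ are
\[
bN^{-3/4}+O(N^{-1}),\qquad(2a\gamma_2+o(1))N^{-1/2},\qquad O(N^{-1/2}),\qquad-24\gamma_4+o(1).
\]
In the first of these, the terms of order $N^{-1/2}$ cancel by the choice of $\kappa_N$. Write $u=\mathbf x(y_N^*+tN^{-1/4})+vN^{-1/2}$ with $v\in\cW$. Then, locally uniformly,
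\[
N\big[H_N(z_N,u)-H_N(z_N,\mathbf x(y_N^*))\big]\to-\gamma_4t^4+a\gamma_2t^2+bt+\tfrac12v^\top\nabla_u^2H(z^*,\mathbf x(y^*))\,v .
\]
We also have \eqref{transverse} and $\partial_y^4f_N\le-c$ near $y^*$. So the left side is at most $-ct^4-c|v|^2+C(1+t^2)$ while $u$ stays in a fixed neighborhood of $\mathbf x(y^*)$. The same Riemann sum argument proves Theorem \ref{quartic}. It also gives
\begin{equation}\label{Zspecial}
Z_N(z_N)=(c_0+o(1))\,N^{1/4}\,e^{NH_N(z_N,\mathbf x(y_N^*))}\,\E e^{a\gamma_2T^2+bT},
\end{equation}
with $c_0>0$ independent of $(a,b)$.

For $(p,q)=(4,2)$, the function $\HCW(\frac23,\cdot)$ has the unique maximizer $(\frac12,\frac12)$ \cite{BM}, and its restriction satisfies
\[
f(\beta,\tfrac12+t)=f(\beta,\tfrac12)+(3\beta-2)t^2+(2\beta-\tfrac43)t^4-\tfrac{32}{15}t^6+O(t^8).
\]
By Theorem \ref{main}(i), $\beta_N^*$ exists and is unique near $2/3$, and $\partial_y^6f_N\le-c$ near $1/2$. The odd derivatives of $f_N$ vanish at $1/2$ by symmetry. With $y=\frac12+tN^{-1/6}$, the rescaled exponent therefore converges to $-\gamma_6t^6+\mu t^4+bt$, and it is at most $-ct^6+C(1+t^4)$. Theorem \ref{sextic} follows in the same way. \qed

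\section{Proofs of the Asymptotics of the ML Estimates}\label{app:ml}
\subsection{Proof of Proposition \ref{sigma}}
Nonnegativity follows from \eqref{legendre}. Now let $J\ge0$, and take $\nu$ as in \eqref{legendre}. Its single-site conditional probabilities are bounded below. Put $s(a)=\one\{a=1\}-\one\{a=2\}$, and for $i\ne j$ define
\[
Y_{ij}(x)=\frac{s(x_i)s(x_j)}{\nu(x_i,x_j\mid x_l,\ l\ne i,j)},\qquad\square_{ij}g(x)=\sum_{a,b}s(a)s(b)\,g(x^{i\to a,\,j\to b}).
\]
Then $\nu(Y_{ij}g)=\nu(\square_{ij}g)$ for every $g$. In particular $\nu(Y_{ij})=0$.

We have $\square_{ij}S=0$ and $\square_{ij}(N\|\bar x\|_p^p)=O(1/N)$. Only tuples $e$ containing both $i$ and $j$ contribute to $\square_{ij}U$. Each contributes a nonnegative amount, which is at least $J_e$ when its other sites have color $1$. Hence $\nu(\square_{ij}U)\ge cP_{ij}$. So $\bar Y=\sum_{i\ne j}P_{ij}Y_{ij}$ satisfies, for every $t$,
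\[
\Cov_\nu(\bar Y,R-t\cdot S)\ge c\sum_{i\ne j}P_{ij}^2-C .
\]
The $Y_{ij}$ are bounded, and $|\nabla_l^aY_{ij}|\le C(w_{il}+w_{jl})$ for $l\ne i,j$. Since $P$ and $w$ have bounded row sums, $|\nabla_l^a\bar Y|\le C$. Lemma \ref{contract} gives $\Var_\nu\bar Y\le CN$. Cauchy--Schwarz and \eqref{legendre} now prove the inequality.

Finally, taking $w^l=\one$ in Definition \ref{expander} gives $\|P-N^{-1}\one\one^\top\|\le\lambda$. Hence $\sum_{i\ne j}P_{ij}\ge(1-2\lambda)N-1\ge N/2$ for small $\lambda$ and large $N$. If each site interacts with at most $d$ others, then $\sum_{i\ne j}P_{ij}^2\ge N/(4d)$. \qed

\subsection{Proof of Theorem \ref{mlgauss}}
We use the following fact \cite[Theorems 7.17 and 7.33]{RW}. Let $\ell:\R^n\to[-\infty,\infty)$ be concave and upper semicontinuous, finite on a nonempty open set, and with a unique maximizer. If concave functions $\ell_N$ converge to $\ell$ on a dense set, then they eventually have maximizers, and these converge to the maximizer of $\ell$.

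Let $\mathbf T=(U(X),N\bar X_1)$ and $\xi_N=N^{-1/2}(\mathbf T-N\nabla\Phi_{N,l}(z_N))$. The log-likelihood ratio of $z_N+w/\sqrt N$ to $z_N$ is $w\cdot\xi_N-\Psi_N(w)$, where
\[
\Psi_N(w)=\log\frac{Z_N(z_N+w/\sqrt N)}{Z_N(z_N)}-\sqrt N\,w\cdot\nabla\Phi_{N,l}(z_N).
\]
Apply \eqref{laplace} at $z_N$ and at $z_N+w/\sqrt N$, and expand $\Phi_{N,j}$ to second order. We get
\[
\E[e^{w\cdot\xi_N}\mid\bar X\in\cB_l]\to e^{w^\top\cI_lw/2},
\]
so conditionally $\xi_N\dto\cN(0,\cI_l)$. Since $z_N$ is balanced, we also get
\begin{equation}\label{Psi}
\Psi_N(w)=\log\sum_j\frac{\tau_j}{\sum_i\tau_i}\exp\Big\{\sqrt N\,w\cdot(\nabla\Phi_{N,j}-\nabla\Phi_{N,l})(z_N)+\tfrac12w^\top\cI_jw\Big\}+o(1).
\end{equation}

Call $j$ \emph{tied} with $l$ if $\nabla\Phi_j(z)-\nabla\Phi_l(z)$ is orthogonal to $W$. By the proof of Theorem \ref{phase}, two maximizers that are not permutations of each other have gradients that differ in both coordinates. Distinct maximizers that are permutations of each other occur only at $h=0$, where balance forces $h_N=0$. Their functions $\Phi_{N,j}$ agree on the line $h=0$, and agree everywhere if the two maximizers have the same first coordinate. So a tied index satisfies $\Phi_{N,j}=\Phi_{N,l}$ on $z_N+W$.

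It follows from \eqref{Psi} that $\Psi_N(w)\to\infty$ for $w\in W\setminus\cC_l$. It also follows that
\[
\Psi_N(w)\to\tfrac12w^\top\cI_lw+\text{const}
\]
at every $w\in W$ that strictly satisfies the inequalities defining $\cC_l$ for all untied $j$.

Such points exist when $W=\R^2$. Indeed, there are at most three distinct gradients. When there are three, exactly two share their first coordinate, so they are not collinear. When $W$ is an axis, such points exist unless $W\cap\cC_l=\{0\}$.

By Skorokhod's representation, we may assume that $\xi_N\to\xi$ almost surely. The fact quoted above then proves the theorem, except when $W\cap\cC_l=\{0\}$. In that case the concave log-likelihood ratio vanishes at $0$ and tends to $-\infty$ at every other point of $W$. Its maximizer therefore tends to $0$, as claimed. \qed

\subsection{Proof of Theorem \ref{mlspecial}}
Let $\mathbf t_N=\nabla_zH_N(z_N^*,\mathbf x(y_N^*))$, and define $\xi_N$ by $w\cdot\xi_N=\delta_N(w)\cdot(\mathbf T-N\mathbf t_N)$. The log-likelihood ratio of $z_N^*+\delta_N(w)$ to $z_N^*$ is $w\cdot\xi_N-\Psi_N(w)$, where $\Psi_N(w)=\log\E e^{w\cdot\xi_N}$. Since $H_N$ is linear in $h$, for $w=(a,b)$ we have
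\[
N\big[H_N(z_N^*+\delta_N(w),\mathbf x(y_N^*))-H_N(z_N^*,\mathbf x(y_N^*))-\delta_N(w)\cdot\mathbf t_N\big]\to\tfrac12\sigma^2a^2 .
\]
Together with \eqref{Zspecial}, this gives $\Psi_N\to\Psi$ pointwise, and locally uniformly by convexity. Hence
\[
\xi_N\dto\xi=(\gamma_2T^2+\sigma Y,\,T).
\]

If $\sigma>0$, then $\xi$ has full support. So $w\cdot\xi-\Psi(w)$ has the unique maximizer $(\nabla\Psi)^{-1}(\xi)$, and the convexity argument above proves (iii). For any $\sigma\ge0$, each coordinate of $\xi$ lies almost surely in the interior of its support. The same argument therefore applies on each axis. The axis $a=0$ gives (i).

If $h^*=0$, then $\kappa_N=0$, and the axis $b=0$ gives the second claim of (ii). If $h^*>0$, then $\kappa=f_{\beta y}(\beta^*,y^*)>0$. Changing $\beta$ alone by $b'N^{-3/4}$ corresponds to $w=(b'N^{-1/4},\kappa_Nb')\to(0,\kappa b')$. This gives the first claim of (ii). \qed

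\section{Verification of the Examples}\label{app:ex}
Write $\bar w=N^{-1}\sum_iw_i$. In example (b),
\[
J(u,v,w^3,\dots,w^p)=\sum_c(Qu)_c(Qv)_c\prod_l(Qw^l)_c .
\]
Replace $Qu,Qv,Qw^3,\dots$ in this order by $\bar u\one,\bar v\one,\bar w^3\one,\dots$. The first two replacements each cost at most $\lambda(Q)$, by Cauchy--Schwarz. Each later one costs at most $|\bar u\bar v|\,\|Qw^l-\bar w^l\one\|_1\le\lambda(Q)$. The result is the Curie--Weiss form, so $\lambda(J)\le p\lambda(Q)$.

The random examples follow from a general criterion.

\begin{lem}\label{criterion}
Let $J\ge0$. Put $\lambda_2=\|P-N^{-1}\one\one^\top\|$ and $\delta=N^{-1}\sup_{\|w^l\|_\infty\le1}|\Delta(w^1,\dots,w^p)|$. Then $\lambda(J)\le2\lambda_2+5\delta^{1/3}$.
\end{lem}
\begin{proof}
Fix $t>0$. Write $u=u'+u''$, where $u'$ keeps the entries of modulus at most $t/\sqrt N$, and split $v$ in the same way. Then $|\Delta(u',v',w^3,\dots)|\le t^2\delta$. Also $\|u''\|_1\le\sqrt N/t$, so
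\[
|\Delta(u'',v,w^3,\dots)|\le|u''|^\top(P+N^{-1}\one\one^\top)|v|\le\lambda_2+2/t .
\]
The same bound holds for $\Delta(u',v'',w^3,\dots)$. Take $t=\delta^{-1/3}$, or let $t\to\infty$ if $\delta=0$.
\end{proof}

In example (c), take independent uniform permutations $\varsigma_{s,l}$ of $[N]$, for $s\in[d]$ and $l\in[p]$. The hyperedges are $(\varsigma_{s,1}(i),\dots,\varsigma_{s,p}(i))$. Give each the weight $1/d$, and symmetrize to obtain $J$. The matrix $P$ is an average of $\binom p2$ normalized adjacency matrices of random $2d$-regular graphs. By Friedman's theorem \cite{Fr}, $\lambda_2=O(d^{-1/2})$ with high probability.

For fixed sign vectors $w^l$, the form $\Delta(w^1,\dots,w^p)$ has mean zero. Revealing the $pdN$ entries of the permutations one at a time gives martingale increments of size at most $4/d$. By Azuma's inequality, the form exceeds $tN$ in modulus with probability at most $2e^{-t^2Nd/(32p)}$. A union bound over the $2^{pN}$ choices of signs gives $\delta=O(d^{-1/2})$. Lemma \ref{criterion} now gives $\lambda(J)=O(d^{-1/6})$.

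In example (d), each $p$-set is present with probability $\varrho$, and $J$ is the adjacency tensor divided by $d=\varrho N^{p-1}\gg\log N$. Chernoff's bound gives $D\le2$. The matrix Bernstein inequality gives $\lambda_2=O(\sqrt{\log N/d})$. The scalar Bernstein inequality and the same union bound give $\delta=O(d^{-1/2})$. Lemma \ref{criterion} applies again.

\end{document}
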